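# A coupling-independent threshold for barrier resonances in Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional repulsive Gross–Pitaevskii equation in a periodically modulated harmonic trap, with no ansatz for the wave function. In an explicit part of the principal Mathieu tongue we prove that every solution resonates, at every interaction strength. The energy obeys an exponential lower bound whose rate does not depend on the coupling, and the width eventually grows with exactly the Mathieu exponent. No such uniform bound holds for shallow modulations, so a threshold depth is necessary. Nonsymmetric traps and losses are also treated.

## I. Introduction

Modulating the trap is a standard way to excite a Bose–Einstein condensate. In oscillator units, the mean field model for a spherical trap is the Gross–Pitaevskii equation (GPE)

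$$
i\partial_tu=-\tfrac12\Delta u+\tfrac12K(t)|x|^2u+g|u|^2u,\qquad x\in\mathbb R^3,\quad \|u\|_2=1, \tag{1}
$$

with $g=4\pi Na/a_0\ge0$ and $K(t)=1+\epsilon\cos\omega t$. A single atom in this trap follows the Mathieu equation

$$
h''+K(t)h=0 . \tag{2}
$$

Ripoll and Pérez-García [1] proposed that the width of the cloud resonates in the instability tongues of Eq. (2), whatever the interaction. They used a Gaussian ansatz and replaced its singular potential by an elastic barrier, so that the width becomes $|h|$. Their simulations also showed a minimal modulation depth, which depended strongly on the initial condition.

In two dimensions the moment equations close, and the prediction is exact [2]. In three dimensions they have been closed only by approximating the phase [4]. Kevrekidis, Bishop and Rasmussen [3] observed that the extra term in the three-dimensional virial identity has a sign, and argued that the resonances persist. However, their inequality contains the energy, which is itself driven, so it does not give a growth estimate.

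The rigorous theory provides global existence and an exponential *upper* bound [5,6]. Exponential growth is known for inverted traps [5], and for rotating traps through the motion of the center of mass [7]. We know of no proof that the ground state of Eq. (1), let alone every state, spreads exponentially at strong coupling in a trap that is confining at all times.

Here we give such a proof. The idea is to leave the moment equations unclosed and to find a combination of the moments that increases for every value of the unknown term. This is an instability function in the sense of Chetaev, or a positive commutator in the sense of Mourre [8].

Section II derives the criterion. Section III contains the main result, identifies the growth rate, and shows that a threshold is needed. Section IV treats nonsymmetric traps, and Sec. V treats losses. We conclude in Sec. VI.

## II. Exact results for the moments

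### A. The moment equations

Let $\Sigma=\{u\in H^1:\ |x|u\in L^2\}$. A *solution* means a normalized solution with data in $\Sigma$. It need not be radial.

We use the following facts from Refs. [5,6], which hold for any smooth bounded quadratic trap. Solutions are global, depend continuously on the data in $\Sigma$, and grow at most exponentially in $\Sigma$. Schwartz data remain Schwartz. The virial identity, the energy identity and the local Strichartz estimates hold.

The center of mass obeys Eq. (2) and decouples. We therefore measure $x$ and $p=-i\nabla$ from their mean values, and put

$$
I=r^2=\langle|x|^2\rangle,\quad S=\operatorname{Re}\langle x\cdot p\rangle,\quad \Pi=\langle|p|^2\rangle,\quad Y=g\int|u|^4 .
$$

Here $r$ is the width of the cloud. The virial and energy identities give

$$
I'=2S,\qquad S'=\Pi-KI+\tfrac32Y,\qquad (\Pi+Y)'=-2KS . \tag{3}
$$

These are three equations for four unknowns, subject to $Y\ge0$ and $S^2\le\Pi I$.

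We measure the excitation by

$$
E=\Pi+Y+I,
$$

which is twice the internal energy in the unmodulated trap. Its minimum $E_g\ge3$ is attained at the ground state.

### B. A criterion for resonance

Take smooth periodic functions $a,m,n$ and define $L=a(\Pi+Y)+mS+nI$. By Eq. (3),

$$
L'=w\Pi+dS+eI+\tfrac12(3w-a')Y, \tag{4}
$$

where

$$
w=a'+m,\qquad d=2n+m'-2Ka,\qquad e=n'-Km .
$$

The coupling $g$ does not appear in these coefficients.

**Lemma 1.** *Suppose that the right side of Eq. (4) is at least $e_*I$, with $e_*>0$, for all $t$ and all nonnegative $\Pi,I,Y$ with $S^2\le\Pi I$. Then there is $\gamma>0$, independent of $g$, such that every solution satisfies*

$$
E(t)\,E(0)\ge e^{\gamma t-2}E_g^2\qquad(t\ge0). \tag{5}
$$

*Proof.* Replace $L$ by $L+\gamma_0S$, where $\gamma_0=e_*/(1+\max|K|)$. The second equation in (3) then gives

$$
L'\ge\gamma_0E . \tag{6}
$$

Choose $C_0$, depending only on the coefficients, with $|L|\le C_0E$, and set $\gamma=\gamma_0/C_0$. Then

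$$
L'\ge\gamma|L|,\qquad L'\ge\gamma C_0E_g .
$$

By the first inequality, $e^{\gamma t}L$ is nondecreasing. Hence $L(t_1)\ge-C_0E_g$ at $t_1=\gamma^{-1}\log(E(0)/E_g)$. By the second, $L(t_2)\ge C_0E_g$ at $t_2=t_1+2/\gamma$.

The function $e^{-\gamma t}L$ is also nondecreasing, so $E(t)\ge E_ge^{\gamma(t-t_2)}$ for $t\ge t_2$. For $t\le t_2$ the same bound follows from $E\ge E_g$. This is Eq. (5). ∎

## III. Analysis of the spherical trap

### A. The main result

**Theorem 1.** *Let*

$$
2\le\omega\le\tfrac23\sqrt{10}\approx2.108,\qquad 3-0.585\,\omega^2\le\epsilon\le1 . \tag{7}
$$

*Then Eq. (2) has a Floquet exponent $\sigma>0$, with a growing Floquet solution $b_+$. Moreover, for every $g\ge0$ and every solution of Eq. (1):*

*(a) the bound (5) holds, with $\gamma>0$ depending only on $\omega$ and $\epsilon$;*

*(b) there is a constant $A>0$ such that $r(t)=A|b_+(t)|+O(1)$ as $t\to\infty$, and $E(t)$ is comparable to $e^{2\sigma t}$.*

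The required depth is $\epsilon\ge0.66$ at $\omega=2$, and falls to $\epsilon\ge0.4$ at the other end of the interval.

For the ground state, part (a) reads $E(t)\ge e^{\gamma t-2}E(0)$. Thus the bounds on the heating rate and on its onset time are the same from the ideal gas to the Thomas–Fermi limit. In part (b), both $A$ and the remainder may depend on $g$ and on the solution.

### B. Construction of the increasing functional

Use the time $s=\omega t/2$. After multiplying $S$ by $2/\omega$ and $\Pi,Y$ by $4/\omega^2$, Eq. (3) keeps its form with

$$
K=\alpha+\beta\cos2s,\qquad \alpha=4/\omega^2,\quad\beta=\alpha\epsilon .
$$

In this subsection primes denote $d/ds$, and $c_j=\cos2js$.

We may prescribe $a,w,d$ freely and recover $m=w-a'$ and $n=Ka-m'/2+d/2$. The remaining coefficient is then

$$
e=\tfrac12a'''+2Ka'+K'a-\tfrac12w''-Kw+\tfrac12d' . \tag{8}
$$

With parameters $0<k\le\frac23$, $a_3\ge0$, $a_2$ and $\delta$, we choose

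$$
a=\sin2s+a_2\sin4s+a_3\sin6s,\qquad w=k(c_1+\tfrac12)^2,\qquad d=\delta(c_1+\tfrac12)\sin2s .
$$

**The interaction term.** We have $a'\le2c_1+4a_2(2c_1^2-1)+6a_3$. Therefore

$$
3w-a'\ge(1-\tfrac32k)(1-c_1)^2+(\tfrac92k-1-8a_2)c_1^2+\tfrac94k-1+4a_2-6a_3 .
$$

The first term is nonnegative, and the rest is affine in $c_1^2\in[0,1]$. So $3w\ge a'$ provided that

$$
1-\tfrac94k+6a_3\le4a_2\le\tfrac{27}4k-2-6a_3 . \tag{9}
$$

**The quadratic terms.** Since $S^2\le\Pi I$,

$$
w\Pi+dS+\frac{\delta^2\sin^22s}{4k}\,I\ge0 .
$$

It remains to make $\tilde e=e-\delta^2\sin^2(2s)/4k$ positive. The first three terms of Eq. (8), applied to $\sin2js$, give

$$
4j(\alpha-j^2)c_j+\beta(2j+1)c_{j+1}+\beta(2j-1)c_{j-1}.
$$

Also $w=k(\frac34+c_1+\frac12c_2)$ and $\frac12d'=\delta(\frac12c_1+c_2)$. Hence $\tilde e=\sum_{j=0}^4e_jc_j$, where

$$
\begin{aligned}
e_0&=\beta-\tfrac k4(3\alpha+2\beta)-\delta^2/8k,\\
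e_1&=4(\alpha-1)+3\beta a_2+k(2-\alpha-\beta)+\delta/2,\\
e_2&=3\beta-8(4-\alpha)a_2+5\beta a_3+\tfrac k2(8-\alpha-\beta)+\delta+\delta^2/8k,\\
e_3&=5\beta a_2-12(9-\alpha)a_3-k\beta/4,\\
e_4&=7\beta a_3 .
\end{aligned}
$$

Thus Lemma 1 applies whenever Eq. (9) holds and

$$
e_0>|e_1|+|e_2|+|e_3|+|e_4| . \tag{10}
$$

**Proof of Theorem 1(a).** Put $y=\alpha-0.9$. The region (7) becomes

$$
0\le y\le0.1,\qquad 0.36+3y\le\beta\le0.9+y .
$$

Take $k=0.4$, $\delta=-6y$, and

$$
a_2=0.057+0.115\beta-0.2y+\theta,\qquad a_3=\frac{\beta(5a_2-0.1)}{97.2-12y},
$$

where $\theta\in[-0.003,\,0.05y]$ will be fixed below. This choice of $a_3$ makes $e_3=0$. For all such $\theta$,

$$
0.095\le a_2\le0.1605,\qquad 0\le a_3\le0.0074\beta .
$$

Condition (9) reads $0.1+6a_3\le4a_2\le0.7-6a_3$, and it is satisfied.

Substitution gives

$$
e_2=(0.0064-0.052\beta+5\beta a_3)+(0.92\beta-0.784)y+9.65y^2-(24.8-8y)\theta .
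$$

At $\theta=-0.003$ the bracket is at least $-0.0456$. The next two terms together are at least $-0.453y+9.65y^2\ge-0.006$, and the last term is at least $0.072$. So $e_2>0$.

At $\theta=0.05y$ the bracket is at most $0.0064-0.052\beta+0.037\beta^2$, which is negative on $[0.36,1]$. The other terms together are at most $(0.136+0.965-1.2)y\le0$. So $e_2<0$.

By continuity we can fix $\theta$ so that $e_2=0$. The remaining coefficients satisfy

$$
\begin{aligned}
e_0&=0.8\beta-0.27-0.3y-11.25y^2,\\
e_1&=(0.04-0.229\beta+0.345\beta^2)+0.6(1-\beta)y+3\beta\theta,\\
e_4&\le0.052\beta^2 .
\end{aligned}
$$

The quadratic in $e_1$ has negative discriminant, so it is positive. Also $|3\beta\theta|\le0.009\beta+0.15\beta y$. Consequently

$$
e_0-|e_1|-|e_4|\ge1.02\beta-0.397\beta^2-0.31-(0.9-0.45\beta)y-11.25y^2 .
$$

The right side increases with $\beta$ for $\beta\le1$. At $\beta=0.36+3y$ it is at least

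$$
0.0057+1.46y-13.5y^2\ge0.0057 .
$$

This proves Eq. (10), and hence part (a). ∎

The region (7) does not exhaust the test. For example, take $\alpha=0.912$ and $\beta=0.3$, that is, $\omega\approx2.094$ and $\epsilon\approx0.329$. Choose $k=0.35$, $\delta=0$, $a_2=0.0846$ and $a_3=0.001$. Then Eq. (9) holds, $e_0=0.0081$, and the right side of Eq. (10) is below $0.0064$. The conclusions of Theorem 1 therefore hold at this point too.

### C. The growth rate and the impact oscillator

We return to the time $t$ and prove part (b).

For $g=0$ the moments are quadratic expressions in solutions of Eq. (2), so part (a) forces $\sigma>0$. Let $b_\pm$ be real Floquet solutions, equal to $e^{\pm\sigma t}$ times periodic or antiperiodic functions. We normalize them by $b_-b_+'-b_+b_-'=1$.

For a real solution $h$ of Eq. (2), define the pseudoconformal quantity (compare Ref. [5])

$$
f_h^2=\langle|hp-h'x|^2\rangle+h^2Y=h^2(\Pi+Y)-2hh'S+h'^2I .
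$$

At each time, $f_h$ is a seminorm in $h$. Equation (3) gives

$$
(f_h^2)'=-hh'Y . \tag{11}
$$

**Lemma 2.** *If $h$ does not change sign on $[t_0,t_1]$, then*

$$
|f_h(t_1)-f_h(t_0)|\le g\max_{[t_0,t_1]}|h'| .
$$

*Proof.* By density we may assume Schwartz data. We use the interaction Morawetz computation of Colliander, Keel, Staffilani, Takaoka and Tao [9].

Put $\rho=|u|^2$ and $G=\iint|x_1-x_2|\rho(x_1)\rho(x_2)$. The product $\Psi=u(x_1)u(x_2)$ solves a Schrödinger equation on $\mathbb R^6$. Its virial identity with the weight $|x_1-x_2|$ expresses $G''$ as a sum of four terms:

- the Hessian term, which is nonnegative by convexity;
- the bi-Laplacian term, which equals $8\pi\int\rho^2$;
- the interaction term, which equals $2g\iint\rho(x_1)^2\rho(x_2)/|x_1-x_2|\ge0$;
- the trap term, which equals $-KG$.

Thus $G''+KG\ge8\pi\int\rho^2$.

Suppose $h\ge0$ and set $M=hG'-h'G$. Then $hY\le gM'/8\pi$. With $J=hp-h'x$, we also have

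$$
|M|=\Big|\operatorname{Re}\Big\langle\Psi,\frac{x_1-x_2}{|x_1-x_2|}\cdot(J_1-J_2)\Psi\Big\rangle\Big|\le\sqrt2\,f_h .
$$

Integrating Eq. (11) gives

$$
|f_h^2(t_1)-f_h^2(t_0)|\le\frac{\sqrt2\,g}{8\pi}\max|h'|\,\big(f_h(t_0)+f_h(t_1)\big).
$$

Dividing by the last factor proves the claim. ∎

The functions $b_\pm$ have a bounded number of zeros per period. We sum Lemma 2 over the intervals cut out by these zeros and by the periods. This shows that $f_{b_-}$ has a limit $A\ge0$, and that

$$
f_{b_-}(t)=A+O(e^{-\sigma t}),\qquad f_{b_+}(t)=O(e^{\sigma t}) .
$$

Fix $t$. The solution $h=b_+(t)b_--b_-(t)b_+$ has $h(t)=0$ and $|h'(t)|=1$, so $f_h(t)=r(t)$. Likewise, $h=b_+'(t)b_--b_-'(t)b_+$ has $f_h(t)=\sqrt{\Pi+Y}$. The triangle inequality now gives

$$
r=A|b_+|+O(1),\qquad \sqrt{\Pi+Y}=A|b_+'|+O(1) .
$$

If $A$ were zero, $E$ would be bounded, contradicting part (a). Hence $A>0$. Since $b_+^2+b_+'^2$ is comparable to $e^{2\sigma t}$, Theorem 1 follows. ∎

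In the region (7), therefore, every solution of the GPE follows a growing orbit of the impact oscillator of Ref. [1], up to a bounded error.

### D. Shallow modulations

**Theorem 2.** *For each $\omega>0$ there are $\epsilon_0,g_0,c,C>0$ with the following property. If $0\le\epsilon\le\epsilon_0$ and $g\ge g_0$, the solution starting from the ground state satisfies*

$$
E(t)\le CE_g\qquad\text{for }0\le t\le c\log g .
$$

At $\omega=2$, Eq. (2) is unstable for every small $\epsilon>0$. Theorem 2 shows that Eq. (5) nevertheless fails there for every $g$-independent $\gamma>0$.

*Proof.* We compare the width with the Thomas–Fermi scaling equation [10]

$$
\ell''+K\ell=\ell^{-4},\qquad \ell(0)=1,\quad\ell'(0)=0 . \tag{12}
$$

*Step 1: $\ell$ stays near 1.* For $\epsilon=0$, the deviation $z=\ell-1$ obeys $z''+5z=10z^2-20z^3+\cdots$. Oscillations of small amplitude $z_0$ have frequency $\sqrt5\,(1-z_0^2/6+\cdots)$ [11]. So the period map twists on a small annulus around the equilibrium.

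By Moser's theorem [12], any sufficiently small analytic Hamiltonian perturbation of such a map has an invariant curve encircling the annulus. This curve confines the solution. Taking the annulus and then $\epsilon_0$ small, we obtain $|\ell-1|+|\ell'|\le\frac14$ for all $t$.

*Step 2: an exact equation for the width.* Let $\kappa$ be the minimum of $I^{3/2}\int\rho^2$ over probability densities. By convexity and scaling, it is attained at $\rho\propto(1-|x|^2)_+$. Define

$$
Q=\Pi-r'^2\ge0,\qquad Z=Y-\kappa g/r^3\ge0,
$$

and

$$
R^5=\tfrac32\kappa g,\qquad v=r/R,\qquad D=(Q+Z)/R^2 .
$$

Equation (3) becomes

$$
v''+Kv=\frac1{v^4}+\frac{Q+\frac32Z}{R^2v},\qquad D'=-\frac{v'}v\,\frac{2Q+3Z}{R^2}. \tag{13}
$$

Moreover,

$$
E/R^2=D+v'^2+v^2+\tfrac23v^{-3}\ge\tfrac53+D+v'^2+(v-1)^2 . \tag{14}
$$

*Step 3: the initial state.* Take the normalized trial function proportional to $(1-|x|^2)_+^{1/2+\nu}$, dilated so that $r=R$. It has $\Pi=O(\nu^{-1}R^{-2})$ and $Z=O(\nu R^2)$. The choice $\nu=R^{-2}$ gives $E_g\le\frac53R^2+O(1)$. By Eq. (14), the ground state satisfies

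$$
D+v'^2+(v-1)^2=O(R^{-2}).
$$

*Step 4: comparison.* As long as $|v-1|+|v'|\le\frac12$, Eq. (13) gives $|D'|\le3D$ and $|v''+Kv-v^{-4}|\le3D$. Gronwall's inequality then yields

$$
D+|v-\ell|+|v'-\ell'|\le C_1R^{-1}e^{C_1t}.
$$

Since $R\propto g^{1/5}$, the right side stays below $\frac18$ for $t\le c\log g$, if $c$ is small and $g$ is large. The assumed bound on $v$ therefore persists up to that time. Equation (14) gives $E\le CR^2\le CE_g$. ∎

## IV. Analysis of nonsymmetric traps

Now let the potential be $\frac12x\cdot\mathsf K(t)x$, with $\mathsf K$ any smooth periodic symmetric matrix. Let $\sigma$ be the largest Floquet exponent of $\xi''+\mathsf K\xi=0$. The width $r$ is still measured from the center of mass.

In this generality we obtain growth for generic data, at any modulation depth. The use of Baire category to produce growing solutions follows Hani [13].

**Theorem 3.** *Suppose $\sigma>0$ and $g\ge0$. For a dense $G_\delta$ set of normalized data in $\Sigma$,*

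$$
\limsup_{t\to\infty}t^{-1}\log r(t)\ge\sigma .
$$

*Proof.* The sets

$$
\mathcal C_n=\{u_0:\ r(t)\le ne^{(\sigma-1/n)t}\text{ for all }t\ge0\}
$$

are closed, and they contain all data that violate the conclusion. It suffices to show that each has empty interior.

Fix a solution $u$ and a number $\delta>0$. Take a real classical orbit $\xi$ with $\limsup t^{-1}\log|\xi|=\sigma$. Choose $t_1$ with $\delta|\xi(t_1)|>ne^{(\sigma-1/n)t_1}$.

Let $\chi$ be a normalized Schwartz solution of the linear equation. Then

$$
\phi_j=\frac\delta j\,e^{ij\xi'\cdot x-ij^2\xi\cdot\xi'/2}\,\chi(t,x-j\xi(t))
$$

also solves the linear equation. It satisfies $\|\phi_j(0)\|_\Sigma=O(\delta)$ and $\langle u(0),\phi_j(0)\rangle=o(1/j)$.

Let $u_j$ be the nonlinear solution with normalized data proportional to $u(0)+\phi_j(0)$, and put $z_j=u_j-u-\phi_j$. Then $\|z_j(0)\|_2=o(1/j)$. The function $z_j$ solves the linear equation with a source bounded by

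$$
C(|u|^2+|z_j|^2)|z_j|+C(|u|^2+|\phi_j|^2)|\phi_j| .
$$

On $[0,t_1]$, both $u$ and $z_j$ are bounded in $L^4$, and $\|\phi_j\|_4=O(1/j)$. Whenever $\xi(t)\ne0$ the packet moves to infinity with $j$, so $\||u|^2\phi_j\|_{4/3}=o(1/j)$. The zeros of $\xi$ are isolated. By dominated convergence, the second part of the source is $o(1/j)$ in $L^{8/5}_tL^{4/3}_x$.

On a time interval of length $\tau$, the first part is at most $C\tau^{1/4}\|z_j\|_{L^{8/3}_tL^4_x}$ in the same space. The Strichartz estimate for the pair $(8/3,4)$, iterated over finitely many short intervals, gives $\|z_j(t_1)\|_2=o(1/j)$.

Consider the ball of radius $\sqrt j$ around $j\xi(t_1)$. Since $u(t_1)\in\Sigma$, it has mass $o(j^{-2})$ in this ball. So $u_j(t_1)$ has mass $(\delta^2+o(1))j^{-2}$ there, while its center of mass stays bounded. Its width at $t_1$ is therefore at least $\delta|\xi(t_1)|-o(1)$.

Thus $u_j(0)\notin\mathcal C_n$ for large $j$. These data lie within $O(\delta)$ of $u(0)$, and $\delta$ was arbitrary. ∎

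The theorem covers $\mathsf K=\operatorname{diag}(1+\epsilon\cos2t,\ 1\pm\epsilon\cos2t,\ \lambda_z^2)$ for every small $\epsilon>0$. These are the $m=0$ and $m=2$ modulations. With the minus sign, Ref. [1] found that the two Gaussian widths lock and the resonance disappears. For generic solutions of the GPE it does not disappear.

## V. Effect of losses and imperfections

The strict inequality (6) makes the resonance robust. Fix $(\omega,\epsilon)$ in the region (7). Add to the trap a term $\frac12x\cdot\mathsf B(t)x$, where $\mathsf B$ is smooth and symmetric, is not necessarily periodic, and satisfies $\|\mathsf B\|\le\eta$. Add also an atom loss term $-i\Gamma u$ with $0\le\Gamma\le\eta$.

The normalized function $e^{\Gamma t}u$ solves the lossless equation with coupling $ge^{-2\Gamma t}$. Its moments obey Eq. (3) with two changes:

- $S'$ gains the term $-\langle x\cdot\mathsf Bx\rangle$;
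- $(\Pi+Y)'$ gains the terms $-2\operatorname{Re}\langle p\cdot\mathsf Bx\rangle-2\Gamma Y$.

These terms are $O(\eta E)$. Hence $L'\ge\frac12\gamma_0E$ for all $\eta$ below a bound that does not depend on $g$. Repeating the proof of Lemma 1, with $E\ge3$ in place of $E\ge E_g$, gives

$$
E(t)\,E(0)\ge9\,e^{\gamma t/2-2}.
$$

So the energy per remaining atom still grows exponentially for every state and every coupling. Weak anisotropy, small bounded trap noise and weak losses do not stop it.

## VI. Conclusion and discussion

The barrier resonance of Ref. [1] was obtained from an approximate model, with a threshold that depended on the initial condition. We have proved it for the full three-dimensional GPE in the region (7), with no exceptional state and no exceptional coupling. The asymptotic growth exponent is exactly that of the Mathieu equation.

The threshold is a real feature of three dimensions. In two dimensions the right side of Eq. (11) vanishes. The functional $L=e^{2\sigma t}f_{b_-}^2-e^{-2\sigma t}f_{b_+}^2$ then increases throughout every tongue, in agreement with Ref. [2]. In three dimensions, Theorem 2 rules out a bound uniform in the coupling for shallow modulations.

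Two questions remain open. We have not found the optimal boundary of the uniform region, for which Eq. (7) is only a sufficient condition. Also, for shallow modulation at fixed $g$, Theorem 3 shows that bounded solutions form a meagre set. It does not decide whether a given state, such as the ground state, eventually resonates.
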